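\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbf{E}}
\newcommand\ee{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Convergent Poincar\'e series for the Green function]{An elementary construction of convergent Poincar\'e series for the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dussaule, Wang and Yang constructed a random walk on a relatively hyperbolic group whose Poincar\'e series, weighted by the Green function $G(e,x|r)$, diverges at its critical exponent for small $r$ and converges there for some larger $r$. We give a short proof of their theorem which needs no asymptotics for the Green function. It applies to $(N\times\Z^3)*\Z/2\Z$ for every finitely generated non-amenable group $N$, and rests only on the classical theorems of P\'olya and Kesten. When $N$ is free of rank two, we show in addition that there is a single phase transition, at which the series diverges without a parabolic gap.
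\end{abstract}

\maketitle

\section{Introduction}

Fix a finite generating set of an infinite group $\Gamma$, and write $|x|$ for the word length and $S_n$ for the set of elements of length $n$. Let $\mu$ be a finitely supported symmetric probability measure on $\Gamma$ which is \textit{admissible}, meaning that its support generates $\Gamma$. Its Green function is
\[
G(x,y|r)=\sum_{n\geq 0}r^n\mu^{*n}(x^{-1}y),
\]
and $R$ stands for the radius of convergence of this series. For $0<r\leq R$ and $s\in\R$, the associated \textit{Poincar\'e series} and its critical exponent are
\[
\Theta_\Gamma(r,s)=\sum_{x\in\Gamma}G(e,x|r)\ee^{-s|x|},
\qquad
\omega_\Gamma(r)=\limsup_{n\to\infty}\frac1n\log\sum_{x\in S_n}G(e,x|r).
\]
These make sense at $r=R$ when $\Gamma$ is non-amenable, since $G(e,e|R)$ is then finite \cite[Theorem~7.8]{Woess}. This endpoint matters only in Theorem~\ref{thmtransition} below. By admissibility, $G(e,x|r)/G(e,e|r)$ lies between $C^{-|x|}$ and $C^{|x|}$ for some $C=C(r)$, so $\omega_\Gamma(r)$ is a real number. The series converges for $s>\omega_\Gamma(r)$ and diverges for $s<\omega_\Gamma(r)$. We are interested in its behavior at $s=\omega_\Gamma(r)$.

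\medskip
\textbf{Notations.} For an infinite subgroup $P$, we define $\omega_P(r)\leq\omega_\Gamma(r)$ by summing over $S_n\cap P$ instead of $S_n$. The objects attached to a measure $\nu$ on another group are written $G_\nu$, $R_\nu$, $\Theta_\nu$ and $\omega_\nu$.

\medskip
The exponent $\omega_\Gamma(r)$ comes from the study of branching random walks. For $1<r\leq R$, it is the growth rate of the set of points visited by a branching random walk with mean offspring $r$, when $\Gamma$ is hyperbolic \cite{SWX} or relatively hyperbolic \cite{DWY1}. In the second setting, $\Gamma$ is said to have a \textit{parabolic gap} at $r$ if $\omega_P(r)<\omega_\Gamma(r)$ for every maximal parabolic subgroup $P$. This notion was introduced in \cite{DWY1}, after the work of Dal'bo, Otal and Peign\'e \cite{DOP} on geometrically finite manifolds, and it forces the Poincar\'e series to diverge at its critical exponent. Dussaule, Wang and Yang then showed that convergence does occur. Our purpose is to give a simple proof of their result \cite[Theorem~1.1, Corollary~1.3~(1)]{DWY2}.

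\begin{thm}[Dussaule--Wang--Yang]\label{mainthm}
One can find a non-elementary relatively hyperbolic group $\Gamma$, a finitely supported symmetric admissible probability measure $\mu$ on $\Gamma$ and numbers $1<r_*<r_\sharp<R$ with the following properties.
\begin{enumerate}
\item For all $0<r\leq r_*$, the series $\Theta_\Gamma(r,\omega_\Gamma(r))$ diverges and $\Gamma$ has a parabolic gap.
\item At $r=r_\sharp$, the series $\Theta_\Gamma(r,\omega_\Gamma(r))$ converges and $\Gamma$ has no parabolic gap.
\end{enumerate}
\end{thm}

The example of \cite{DWY2} is a free product, one factor of which is a Cartesian product of two free groups of different ranks. Convergence on this factor is derived from the Green function asymptotics of Picardello and Woess \cite{PW}, followed by a Laplace-type analysis of their sums over spheres. Divergence on the free product is derived from the general theory of parabolic gaps in \cite{DWY1}.

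We take instead
\[
P=N\times\Z^3,\qquad \Gamma=P*\Z/2\Z,
\]
where $N$ is any finitely generated non-amenable group, and we let the two coordinates of $P$ move independently. The Poincar\'e series of $P$ then has the form
\[
\sum_{n\geq0}t^n\,\E\big[\ee^{-s|X_n|}\big]\,\E\big[\ee^{-s|Y_n|}\big],
\]
where $X_n$ and $Y_n$ are random walks on $N$ and $\Z^3$. For $s>0$, the first expectation is super-multiplicative in $n$ and the second decays sub-exponentially. For $t>1$, this forces $t^n\E[\ee^{-s|X_n|}]\leq 1$ at the critical exponent, whose value we never need to compute. What is left of the series is finite because $\Z^3$ is transient. The passage from $P$ to $\Gamma$ amounts to summing a geometric series.

Placing a group of convergent type in a free product and giving little weight to the other factor is the strategy of \cite[Example~C]{DWY1} and \cite{DWY2}, and it goes back to \cite{DOP}. The identities we use on free products are classical, see \cite[Section~9]{Woess} and \cite{CGM}, and we include their proofs. Sub-multiplicativity of the exponential moments of $|X_n|$ is a standard tool in large deviations, see for instance \cite[Appendix~B]{BMSS}. The new ingredient is the choice of $P$, together with the argument just described.

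\medskip
The example is simple enough to say more. Remarks~1.2 and~1.4 of \cite{DWY2} ask whether convergence can persist for all $r$ beyond a threshold, and whether the series can diverge without a parabolic gap, as happens for the Schottky groups of Peign\'e \cite{Peigne}. Both answers are positive.

\begin{thm}\label{thmtransition}
The pair $(\Gamma,\mu)$ in Theorem~\ref{mainthm} can be chosen so that, for some $r_c\in(1,R)$,
\begin{enumerate}
\item $\Theta_\Gamma(r,\omega_\Gamma(r))$ diverges for $0<r\leq r_c$ and converges for $r_c<r\leq R$,
\item $\Gamma$ has a parabolic gap at $r$ if and only if $r<r_c$.
\end{enumerate}
\end{thm}

The paper has three more sections. Section~\ref{Sectionproduct} deals with $N\times\Z^3$. Section~\ref{Sectionfreeproduct} deals with the free product and completes the proof of Theorem~\ref{mainthm}. Section~\ref{Sectiontransition}, which is not needed for that proof, establishes Theorem~\ref{thmtransition}.

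\section{Cartesian products with $\Z^3$}\label{Sectionproduct}

Let $N$ be a non-amenable group and let $\sigma$ be the uniform measure on a finite symmetric generating set of $N$. Give $\Z^3$ its standard generators, and let $\tau$ be the uniform measure on the seven points $y\in\Z^3$ with $|y|\leq1$. We set
\[
P=N\times\Z^3,\qquad \nu=\sigma\otimes\tau .
\]
We generate $P$ by the generators of the two factors, so that $|(x,y)|=|x|+|y|$. The measure $\nu$ is symmetric, and it is admissible because $\tau(0)>0$. We use two classical facts.
\begin{itemize}
\item (P\'olya) The walk driven by $\tau$ is transient: $g:=G_\tau(0,0|1)$ is finite.
\item (Kesten \cite{Kesten}) Since $P$ is non-amenable, convolution by $\nu$ on $\ell^2(P)$ has norm $\rho<1$.
\end{itemize}

The $\nu$-random walk started at the identity is $Z_n=(X_n,Y_n)$, where $X_n$ and $Y_n$ are independent walks driven by $\sigma$ and $\tau$. Put
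\[
u_n(s)=\E\big[\ee^{-s|X_n|}\big],\qquad v_n(s)=\E\big[\ee^{-s|Y_n|}\big],\qquad m_n(s)=\E\big[\ee^{-s|Z_n|}\big].
\]
These are finite sums, hence continuous in $s$. Exchanging the order of summation gives
\begin{equation}\label{timeexpansion}
\Theta_\nu(t,s)=\sum_{n\geq0}t^nm_n(s)=\sum_{n\geq0}t^nu_n(s)v_n(s).
\end{equation}
By the triangle inequality and the independence of the increments,
\begin{equation}\label{multiplicative}
m_{n+k}(s)\leq m_n(s)m_k(s)\ \text{ if } s\leq0,
\qquad
u_{n+k}(s)\geq u_n(s)u_k(s)\ \text{ if } s\geq0.
\end{equation}

\begin{prop}\label{propproduct}
Let $0<t\leq R_\nu$ and $\omega=\omega_\nu(t)$.
\begin{enumerate}
\item If $t<1$, then $\Theta_\nu(t,\omega)=\infty$.
\item If $t>1$, then $\omega>0$, we have $t^nu_n(\omega)\leq1$ for all $n$, and
\[
\Theta_\nu(t,\omega)\leq K(t):=g\sum_{y\in\Z^3}t^{-|y|/2}<\infty .
\]
\end{enumerate}
\end{prop}

\begin{proof}
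(1) Since $\Theta_\nu(t,0)=\sum_n t^n$ is finite, $\omega\leq0$. Let $s<\omega$. If $t^nm_n(s)<1$ for some $n$, then by~\eqref{multiplicative} the terms of~\eqref{timeexpansion} decay exponentially, which contradicts $\Theta_\nu(t,s)=\infty$. So $t^nm_n(s)\geq1$ for all $n$. Letting $s\uparrow\omega$, we see that every term of $\sum_nt^nm_n(\omega)$ is at least $1$.

(2) Since $|Z_n|\leq2n$, every term of~\eqref{timeexpansion} is at least $1$ when $s=\frac12\log t$. Hence $\omega\geq\frac12\log t>0$.

Let $s>\omega$ and $n\geq1$. We have $\E|Y_j|\leq(3\,\E\|Y_j\|_2^2)^{1/2}\leq\sqrt{3j}$, so Jensen's inequality gives $v_j(s)\geq\ee^{-s\sqrt{3j}}$. Together with~\eqref{multiplicative}, this shows that for every $k\geq1$,
\[
\infty>\Theta_\nu(t,s)\geq t^{kn}u_{kn}(s)v_{kn}(s)\geq\big(t^nu_n(s)\big)^k\,\ee^{-s\sqrt{3kn}}.
\]
Taking $k$-th roots and letting $k\to\infty$, we get $t^nu_n(s)\leq1$. Letting $s\downarrow\omega$, we get $t^nu_n(\omega)\leq1$. Therefore
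\[
\Theta_\nu(t,\omega)\leq\sum_{n\geq0}v_n(\omega)=\sum_{y\in\Z^3}G_\tau(0,y|1)\,\ee^{-\omega|y|}\leq K(t),
\]
where we used $G_\tau(0,y|1)\leq g$ and $\omega\geq\frac12\log t$.
\end{proof}

\section{Convergent Poincar\'e series on free products}\label{Sectionfreeproduct}

With $P$ and $\nu$ as above and $0<\alpha<1$, we set
\[
\Gamma=P*\langle b\mid b^2\rangle,\qquad \mu=(1-\alpha)\nu+\alpha\delta_b .
\]
We generate $\Gamma$ by $b$ and the generators of $P$. The measure $\mu$ is finitely supported, symmetric and admissible. The action on the Bass--Serre tree shows that $\Gamma$ is hyperbolic relative to $P$, see \cite[Definition~2]{Bowditch}. It is non-elementary because $P$ is infinite and of infinite index. Up to conjugacy, $P$ is the only maximal parabolic subgroup.

\subsection{The Green function}
Fix $0<r\leq R$. Give a path $(x_0,\dots,x_n)$ the weight $\prod_{i=1}^n r\mu(x_{i-1}^{-1}x_i)$, so that $G(x,y|r)$ is the total weight of the paths from $x$ to $y$. Let $F(x,y|r)$ be the total weight of those which visit $y$ only at their end. Cutting a path at its first visit to $y$ gives $G(x,y|r)=F(x,y|r)G(e,e|r)$. We write
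\[
f=f(r)=F(e,b|r)=F(b,e|r).
\]
In the graph of the possible steps of the walk, the cosets of $P$ are linked to each other in a tree-like way by the edges $\{x,xb\}$. Removing any one of these edges disconnects the graph. This is the only geometric fact we need.

\begin{lem}\label{lemGreen}
We have
\begin{equation}\label{equationf}
f=\alpha r(1-f^2)\,G(e,e|r),
\end{equation}
and in particular $f<1$. Moreover $\alpha rf<1$, and for every $x\in P$,
\begin{equation}\label{equationzeta}
G(e,x|r)=\frac{G_\nu(e,x|\zeta)}{1-\alpha rf},\qquad\text{where }\ \zeta=\zeta(r)=\frac{(1-\alpha)r}{1-\alpha rf}.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be the total weight of the loops at $e$ which avoid $b$. A path starting at $e$ first reaches $b$ through the edge $\{e,b\}$, so $f=\alpha r\ell$. Cutting the other loops at their first visit to $b$, we find $G(e,e|r)=\ell+fG(b,e|r)=\ell+f^2G(e,e|r)$. This proves~\eqref{equationf}.

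A path leaving $P$ from a point $y$ steps to $yb$ and can only re-enter $P$ at $y$. These excursions from $y$ have total weight $\alpha rf$. A path from $e$ to $x\in P$ thus consists of some number $n$ of steps inside $P$, with an arbitrary finite sequence of excursions inserted at each of the $n+1$ positions. Hence
\[
G(e,x|r)=\sum_{n\geq0}\big((1-\alpha)r\big)^n\nu^{*n}(x)\Big(\sum_{j\geq0}(\alpha rf)^j\Big)^{n+1}.
\]
As the left-hand side is finite, $\alpha rf<1$ and~\eqref{equationzeta} follows.
\end{proof}

By~\eqref{equationzeta}, we have $\zeta(r)\leq R_\nu$ and $\omega_P(r)=\omega_\nu(\zeta(r))$. Since $f$ is a non-constant power series in $r$ with non-negative coefficients, $f$ and $\zeta$ are continuous and strictly increasing on $(0,R]$. Also $\zeta(1)<1$, because $f(1)<1$.

\subsection{A criterion for convergence}
Writing $\zeta=\zeta(r)$ and $\omega=\omega_P(r)=\omega_\nu(\zeta)$, we define
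\begin{equation}\label{defPhi}
\Phi(r)=f(r)\,\ee^{-\omega}\left(\frac{\Theta_\nu(\zeta,\omega)}{G_\nu(e,e|\zeta)}-1\right)\in(0,\infty].
\end{equation}

\begin{prop}\label{propcriterion}
The series $\Theta_\Gamma(r,\omega_\Gamma(r))$ converges if and only if $\Phi(r)<1$. The group $\Gamma$ has a parabolic gap at $r$ if and only if $\Phi(r)>1$.
\end{prop}

\begin{proof}
Put
\[
A(s)=\sum_{x\in P\setminus\{e\}}F(e,x|r)\,\ee^{-s|x|},\qquad B(s)=f\ee^{-s}.
\]
By~\eqref{equationzeta}, $F(e,x|r)=G_\nu(e,x|\zeta)/G_\nu(e,e|\zeta)$ for $x\in P$, so $\Phi(r)=A(\omega)B(\omega)$.

Each $x\in\Gamma$ has a unique expression $x=x_0bx_1b\cdots bx_k$ with $k\geq0$, $x_i\in P$, and $x_i\neq e$ for $0<i<k$. Then $|x|=k+\sum_i|x_i|$. A path from $e$ to $x$ must visit $x_0$, $x_0b$, $x_0bx_1,\dots$, and its first visits to these points occur in this order. Hence $F(e,x|r)=f^k\prod_iF(e,x_i|r)$. Summing over $x$, we obtain
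\[
\frac{\Theta_\Gamma(r,s)}{G(e,e|r)}=1+A(s)+\big(1+A(s)\big)^2B(s)\sum_{k\geq1}\big(A(s)B(s)\big)^{k-1}.
\]
Thus $\Theta_\Gamma(r,s)$ is finite if and only if $A(s)B(s)<1$.

On $(\omega,\infty)$, the function $AB$ is finite, continuous and strictly decreasing. It tends to $0$ at infinity and, by monotone convergence, to $\Phi(r)$ at $\omega$. If $\Phi(r)>1$, it takes the value $1$ at a unique $s>\omega$. This $s$ is $\omega_\Gamma(r)$, and the series diverges there. If $\Phi(r)\leq1$, the series converges for all $s>\omega$, so $\omega_\Gamma(r)=\omega$. It then converges at $\omega$ exactly when $\Phi(r)<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}\label{Sectionproof}
Fix numbers $1<t_0<r_\sharp<1/\rho$, and then choose $\alpha>0$ so small that
\begin{equation}\label{choicealpha}
(1-\alpha)r_\sharp\geq t_0,\qquad r_\sharp(\rho+\alpha)<1,\qquad \frac{\alpha r_\sharp}{1-r_\sharp(\rho+\alpha)}\,K(t_0)<1 .
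\end{equation}
Decomposing $\ell^2(\Gamma)$ along the cosets of $P$, we see that convolution by $\nu$ has norm $\rho$ on this space as well. So convolution by $\mu$ has norm at most $\rho+\alpha$, and $\mu^{*n}(e)\leq(\rho+\alpha)^n$. It follows that $r_\sharp<R$ and, by~\eqref{equationf}, that
\[
f(r_\sharp)\leq\alpha r_\sharp G(e,e|r_\sharp)\leq\frac{\alpha r_\sharp}{1-r_\sharp(\rho+\alpha)} .
\]
On the other hand, $\zeta(r_\sharp)\geq(1-\alpha)r_\sharp\geq t_0>1$. Since $K$ is decreasing and $G_\nu(e,e|\cdot)\geq1$, Proposition~\ref{propproduct}~(2) and~\eqref{choicealpha} give
\[
\Phi(r_\sharp)\leq f(r_\sharp)K(t_0)<1 .
\]
By Proposition~\ref{propcriterion}, this proves assertion~(2).

Since $\zeta$ is continuous and $\zeta(1)<1$, there is $r_*\in(1,r_\sharp)$ with $\zeta(r_*)<1$. For $0<r\leq r_*$ we have $\zeta(r)<1$, so $\Phi(r)=\infty$ by Proposition~\ref{propproduct}~(1). By Proposition~\ref{propcriterion}, this proves assertion~(1). \qed

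\section{The phase transition}\label{Sectiontransition}

We now take for $N$ the free group of rank two with its standard generators, and we keep $\alpha$ and $r_\sharp$ as in Section~\ref{Sectionproof}. Our aim is to show that $\Phi$ is monotone.

The measure $\sigma$ drives the simple random walk on the $4$-regular tree. By \cite[Lemma~1.24]{Woess}, we have $R_\sigma=2/\sqrt3$ and, for $0<t\leq R_\sigma$,
\[
G_\sigma(e,x|t)=G_\sigma(e,e|t)\big(3z(t)\big)^{-|x|},\qquad\text{where }\ z(t)=\frac{2+\sqrt{4-3t^2}}{3t}.
\]
Hence $\omega_\sigma(t)=-\log z(t)$. Note that $z=z(t)$ satisfies $(3z+z^{-1})/4=1/t$, and that both $z(t)$ and $tz(t)$ are decreasing and equal to $1$ at $t=1$.

\begin{lem}\label{lemmonotone}
For $1\leq t\leq R_\nu$, we have $t\leq R_\sigma$ and $\omega_\nu(t)=-\log z(t)$. The function $D(t)=\Theta_\nu(t,\omega_\nu(t))$ is finite, continuous and non-increasing on $(1,R_\nu]$, and $\lim_{t\downarrow1}D(t)=D(1)=\infty$.
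\end{lem}

\begin{proof}
Let $t>1$. By Proposition~\ref{propproduct}~(2), for all $t'<t$,
\[
\Theta_\sigma(t',\omega_\nu(t))=\sum_{n\geq0}(t')^nu_n(\omega_\nu(t))\leq\sum_{n\geq0}(t'/t)^n<\infty .
\]
Letting $t'\uparrow t$, we deduce that $t\leq R_\sigma$ and $\omega_\nu(t)\geq\omega_\sigma(t)$. The last inequality also holds at $t=1$, since $\Theta_\nu(1,0)=\infty$ and $\omega_\sigma(1)=0$. Conversely, for $s\geq0$ we have $v_n(s)\leq1$ and thus $\Theta_\nu(t,s)\leq\Theta_\sigma(t,s)$. As $\omega_\sigma(t)\geq0$, we get $\omega_\nu(t)\leq\omega_\sigma(t)$. This proves the first statement.

Writing $z=z(t)$, we now have by~\eqref{timeexpansion}
\begin{equation}\label{equationD}
D(t)=\sum_{n\geq0}c_n(t)\,\E\big[z^{|Y_n|}\big],\qquad\text{where }\ c_n(t)=t^n\,\E\big[z^{|X_n|}\big].
\end{equation}
One step of the walk multiplies $z^{|X_n|}$ on average by $(3z+z^{-1})/4=1/t$ if $X_n\neq e$, and by $z$ if $X_n=e$. Therefore $c_{n+1}(t)=c_n(t)-(1-tz)\,t^n\sigma^{*n}(e)$, and so
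\[
c_n(t)=1-\big(1-tz(t)\big)\sum_{k<n}t^k\sigma^{*k}(e).
\]
Since $1-tz(t)$ is non-negative and increasing for $t\geq1$, the function $c_n$ is non-increasing. Every term of~\eqref{equationD} is thus a positive, continuous and non-increasing function of $t$, equal to $1$ at $t=1$. The sum is finite for $t>1$ by Proposition~\ref{propproduct}~(2). Dominated convergence gives the continuity of $D$ on $(1,R_\nu]$, and monotone convergence gives its limit at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtransition}]
Since $\zeta(1)<1<\zeta(r_\sharp)$, there is a unique $r_0\in(1,r_\sharp)$ with $\zeta(r_0)=1$. By Proposition~\ref{propproduct}~(1) and Lemma~\ref{lemmonotone}, $\Phi=\infty$ on $(0,r_0]$.

Let $r_0<r\leq R$ and $t=\zeta(r)$. Combining~\eqref{equationf} and~\eqref{equationzeta}, we find
\[
f=\frac{\alpha}{1-\alpha}\,(1-f^2)\,t\,G_\nu(e,e|t).
\]
Substituting this in~\eqref{defPhi} yields
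\[
\Phi(r)=\frac{\alpha}{1-\alpha}\cdot\big(1-f(r)^2\big)\cdot tz(t)\cdot\big(D(t)-G_\nu(e,e|t)\big).
\]
Each of the last three factors is a positive, continuous and strictly decreasing function of $r\in(r_0,R]$, and the last one tends to infinity as $r\downarrow r_0$. Since $\Phi(r_\sharp)<1$, there exists $r_c\in(r_0,r_\sharp)$ such that $\Phi>1$ on $(0,r_c)$, $\Phi(r_c)=1$ and $\Phi<1$ on $(r_c,R]$. Both assertions now follow from Proposition~\ref{propcriterion}.
\end{proof}

\end{document}
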